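# Permutation bases for $K(n)^*(BV)$

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the Morava K-theory of the classifying space of an elementary abelian $p$-group $V$ is a graded permutation module for $GL(V)$. This contains the main theorem of Leary and Schuster and settles the cases they left open. The proof is short and uses no computer. Similar arguments prove and extend their other three theorems.

## 1. Introduction

Let $V$ be an elementary abelian $p$-group. Its automorphism group $GL(V)$ acts on the Morava K-theory $K(n)^*(BV)$, which is free of finite rank over $K(n)^*$. Such a module is a *permutation module* for a group if the group permutes some basis. It is a *graded permutation module* if that basis can be chosen homogeneous. A permutation basis makes cohomology with coefficients in the module easy to compute, which matters in the study of extensions with kernel $V$.

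Kuhn [6] showed that $K(n)^*(BV)$ has the Brauer character of the permutation module on $\operatorname{Hom}(V,\mathbf F_p^n)$, and his paper [7] settles the case $n=1$. Brunetti [2] treated $V=(\mathbf Z/2)^2$ for $n=2,3$. Kriz [4] proved that each cyclic $p$-subgroup of $GL(V)$ permutes a basis. The closest work is that of Leary and Schuster [8], who studied the question for $GL(V)$ and its Sylow subgroups using Brauer characters and machine calculation. For a survey of the area, see [11].

**Definition.** Throughout, $V$ has dimension $d\ge1$ over $\mathbf F_p$, $n\ge1$, $q=p^n$, and $U(V)$ is a Sylow $p$-subgroup of $GL(V)$.

**Theorem 1.1.** *$K(n)^*(BV)$ is a graded permutation module for $GL(V)$ if and only if $p=2$ and one of the following holds:*

*(a) $n=1$;*

*(b) $d=1$;*

*(c) $d=2$ and $n$ is odd.*

This contains all five parts of [8, Theorem 1.1]. For $p=2$ and $n>1$, that theorem covers $d\ge4$ when $n$ has a prime divisor at most $d$. It covers $d=3$ when $3\mid n$ or, by computer, when $n=2,4,5$.

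Two arguments account for the simplification. For $d\ge4$, the square of an Euler class is a norm for every involution in a certain group of order eight, but not for the whole group. This cannot happen in a permutation module, and the observation replaces all the character calculations of [8] in these dimensions. For $d=3$, a permutation basis in degree zero would contain two points fixed by $GL(V)$. One character calculation finishes the proof.

The next three statements contain Theorems 1.2, 1.3 and 1.4 of [8] respectively. The proof of Theorem 1.1 does not depend on them.

**Theorem 1.2.** *There is an ungraded isomorphism $K(n)^*(BV)\cong K(n)^*[\operatorname{Hom}(V,\mathbf F_p^n)]$*

*(a) of $GL(V)$-modules if $n=1$;*

*(b) of $SL(V)$-modules if $d=2$, for all $p$ and $n$.*

**Theorem 1.3.** *$K(n)^*(BV)$ is a permutation module for $U(V)$ if and only if $n=1$, or $d\le2$, or $(p,d)=(2,3)$. In these cases it is a graded permutation module for $U(V)$.*

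**Theorem 1.4.** *If $p$ is odd, $n\ge2$ and $d=3$, then $K(n)^*(BV)$ is not a permutation module for any subgroup of $GL(V)$ of order $p^2$.*

In [8], part 1.2(b) is obtained for $p=2$, and for $p=3$ with $n\le3$. The computations there for 1.3 and 1.4 cover $d=3$ with $p=2$, $n\le4$, or with $p=3,5$, $n=2$. A related result for all odd $p$ and $n\ge2$ is the construction of odd-degree classes by Kriz and Lee [5].

The reduction in Section 2, the methods of Section 3, the use of the three indecomposable modules for $GL_2(\mathbf F_2)$ and the test in Lemma 7.2 follow [8]. We prove what we need of these. Section 4 treats $n=1$, and Sections 5 and 6 complete the proof of Theorem 1.1. Sections 7 and 8 prove the remaining statements. Standard facts of modular representation theory can be found in [3].

## 2. Preliminaries

We recall the standard description of $K(n)^*(BV)$; see [10] and [9, Appendix A2]. The coefficient ring is $\mathbf F_p[v_n^{\pm1}]$, with $v_n$ in degree $-2(q-1)$. Setting $v_n=1$ and halving degrees gives the algebra
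$$K=\mathbf F_p[x_1,\dots,x_d]/(x_1^q,\dots,x_d^q)=\bigoplus_{k\in\mathbf Z/(q-1)}K^k,$$
where $K^k$ is spanned by the monomials of length congruent to $k$. The original module is recovered by tensoring with $K(n)^*$. So it is a permutation module exactly when $K$ is one, and a graded permutation module exactly when every $K^k$ is a permutation module.

Each $\alpha\in V^*$ has an Euler class $e(\alpha)\in K^1$, with $e(\alpha)^q=0$, and $x_i=e(\alpha_i)$ for a basis $\alpha_1,\dots,\alpha_d$. We write $\xi,\eta,\zeta$ for the first three basis vectors and $x,y,z$ for their Euler classes. The group $GL(V)$ acts by algebra automorphisms, and
$$g\,e(\alpha)=e(g\alpha),\qquad e(\alpha+\beta)=F(e(\alpha),e(\beta)).$$
Here $F$ is the Honda formal group law, defined over $\mathbf Z_{(p)}$ by
$$l(F(x,y))=l(x)+l(y),\qquad l(x)=\sum_{i\ge0}x^{q^i}/p^i.$$
Its $p$-series satisfies $[p](x)\equiv x^q \pmod p$.

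Every term of $F$ has length $1$ modulo $q-1$, so only lengths $1$ and $q$ survive modulo $(x^q,y^q)$. Comparing terms of length $q$ in the defining equation gives
$$F(x,y)\equiv x+y+\frac{x^q+y^q-(x+y)^q}{p}\pmod{(x^q,y^q)}. \tag{2.1}$$
In particular $e(a\alpha)=a\,e(\alpha)$ for $a\in\mathbf F_p$. For $p=2$, the formula in $K$ reads
$$F(x,y)=x+y+(xy)^{q/2}. \tag{2.2}$$

Let $\mathfrak m=(x_1,\dots,x_d)$, and let $S$ be the symmetric algebra on $V^*$. The associated graded algebra of $K$ for the powers of $\mathfrak m$ is $S/(\alpha_1^q,\dots,\alpha_d^q)$, with the linear action of $GL(V)$. Thus for $j<q$ there is an equivariant *leading form* map $\mathfrak m^j\to S^j$, $f\mapsto\bar f$, with kernel $\mathfrak m^{j+1}$.

For a finite group $H$, write $N_H=\sum_{h\in H}h$ for the norm. The next lemma records two familiar facts that underlie the Brauer construction for permutation modules [1].

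**Lemma 2.1.** *Let $H$ be a $p$-group, $X$ a finite $H$-set and $M=\mathbf F_p[X]$.*

*(a) If $C\le H$ has order $p$, then points of $X^C$ have coefficient zero in every element of $N_CM$. Hence an $H$-invariant that lies in $N_CM$ for every such $C$ lies in $N_HM$.*

*(b) The restriction to $M^H$ of any nondegenerate $H$-invariant bilinear form on $M$ has rank $|X^H|$.*

*Proof.* (a) Applying $N_C$ multiplies the coefficient of a point of $X^C$ by $p$. An invariant as described is therefore a linear combination of sums over free orbits.

(b) The form identifies $M^H$ with $(M^*)^H$, so its rank on $M^H$ is that of the evaluation pairing between these spaces. Take the orbit sums and the characteristic functions of orbits as bases. The pairing is then diagonal, with the orbit lengths as entries. ∎

## 3. Brauer characters

*Proof of 1.1 for odd $p$.* Since $q-1$ is even, all monomials in $K^1$ have odd length. So $-1\in GL(V)$ acts on $K^1\neq0$ as $-1$. But a nonzero permutation module has a nonzero fixed vector. ∎

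Let $\chi_k$ be the Brauer character of $K^k$.

**Lemma 3.1.** *Let $g\in GL(V)$ have order prime to $p$, and let $\lambda_1,\dots,\lambda_d\in\mathbf C$ be the Brauer lifts of its eigenvalues on $V^*$. If $\tau^{q-1}=1$, then*
$$\sum_k\chi_k(g)\tau^k=q^{\#\{i\,:\,\lambda_i\tau=1\}}.$$

*Proof.* Pass to the associated graded algebra, extend scalars and diagonalize $g$. The left side becomes $\prod_i\sum_{j=0}^{q-1}(\lambda_i\tau)^j$. The $i$th factor is $q$ if $\lambda_i\tau=1$, and is $(1-\lambda_i^q\tau)/(1-\lambda_i\tau)$ otherwise. Raising to the $q$th power permutes the $\lambda_i$ and fixes $\tau^{-1}$, so the factors of the second kind have product $1$. ∎

The case $\tau=1$ is Kuhn's result quoted in the introduction.

**Corollary 3.2.** *Let $p=2$, let $d=2$ or $3$, and let $s\in GL(V)$ have order $2^d-1$.*

*(a) If $d\nmid n$, then $\chi_0(s)=1$ and $\chi_k(s)=0$ for $k\ne0$.*

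*(b) If $d\mid n$, then $K^1$ is not a permutation module for $GL(V)$.*

*Proof.* The $\lambda_i$ are distinct primitive $(2^d-1)$th roots of unity. In case (a) none is a $(q-1)$th root of unity, so the sum in Lemma 3.1 equals $1$ for every $\tau$. In case (b) all of them are, and Fourier inversion gives $\chi_1(s)=\sum_i\lambda_i$. This is $-1$ for $d=2$ and $(-1\pm\sqrt{-7})/2$ for $d=3$. Neither is a number of fixed points. ∎

## 4. On $K(1)$

*Proof of 1.2(a), and of 1.1 for $n=1$.* For $p=2$, formula (2.2) shows that $\alpha\mapsto1+e(\alpha)$ is a homomorphism from $V^*$ to the units of $K$. For general $p$, use $\alpha\mapsto E(e(\alpha))$, where $E(x)=\exp l(x)=1+x+\cdots$ is the Artin–Hasse series. This series has coefficients in $\mathbf Z_{(p)}$ and satisfies $E(F(x,y))=E(x)E(y)$.

We obtain an equivariant algebra map $\mathbf F_p[V^*]\to K$. It is onto modulo $\mathfrak m^2$, hence onto, and both sides have dimension $p^d$. So it is an isomorphism. When $p=2$ we have $K=K^0$, so the permutation basis is homogeneous. ∎

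## 5. When $V$ has order four or eight

In this section $p=2$. For $d=1$ the group $GL(V)$ is trivial and there is nothing to prove.

*Proof of 1.1 for $d=2$.* By Corollary 3.2(b) we may assume that $n$ is odd. The group algebra of $GL(V)\cong\Sigma_3$ is $\mathbf F_2[\Sigma_3/\langle s\rangle]\times M_2(\mathbf F_2)$. So every module has the form $aT\oplus bT'\oplus cV^*$, where $T$ is trivial and $T'=\mathbf F_2[\Sigma_3/\langle s\rangle]$. Its Brauer character at $s$ is $a+2b-c$. If this vanishes, the module is
$$a\,(T\oplus V^*)\oplus b\,(T'\oplus2V^*),$$
a sum of copies of the transitive permutation modules on three and six points. By Corollary 3.2(a), this applies to every $K^k\cap\mathfrak m$. The remaining summand of $K$ is spanned by $1$. ∎

**Proposition 5.1.** *Let $d=3$ and $n\ge2$. If $GL(V)$ permutes a basis $X$ of $K^0$, then it fixes two points of $X$.*

*Proof.* Take $U=U(V)$ to consist of the maps
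$$\xi\mapsto\xi,\qquad\eta\mapsto\eta+a\xi,\qquad\zeta\mapsto\zeta+b\eta+c\xi. \tag{5.1}$$
Let $E_1$ and $E_2$ be the subgroups given by $b=0$ and $a=0$ respectively. Their normalizers contain the stabilizers of $\langle\xi\rangle$ and $\langle\xi,\eta\rangle$, and so generate $GL(V)$. We shall show that
$$|X^U|\ge2,\qquad |X^{E_1}|\le2,\qquad |X^{E_2}|\le2.$$
Then $X^{E_1}=X^U=X^{E_2}$ is a two-point set preserved by both normalizers, and hence by $GL(V)$. As $GL_3(\mathbf F_2)$ has no subgroup of index two, both points are fixed.

*The lower bound.* Let $\int f$ be the coefficient of $\omega=(xyz)^{q-1}$ in $f\in K$. This functional is invariant under permutations of the variables. To see that it is $GL(V)$-invariant, it remains to consider the transvection $\eta\mapsto\eta+\xi$. By (2.2), this sends $y^j$ to
$$(x+y)^j+j(x+y)^{j-1}(xy)^{q/2}.$$
The second term involves only even powers of $y$, because it vanishes for even $j$ and $q/2$ is even. So for $j<q$, the power $y^{q-1}$ occurs only when $j=q-1$, and then with coefficient $1$. This proves invariance.

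The invariant form $\langle f,g\rangle=\int fg$ on $K^0$ is nondegenerate, since the monomials $\mu$ and $\omega/\mu$ give dual bases. The elements $1$ and $\omega$ are invariant, as $\omega$ spans $\mathfrak m^{3(q-1)}$, and the form has rank two on their span. So $|X^U|\ge2$ by Lemma 2.1(b).

*The upper bounds.* Let $E$ be $E_1$ or $E_2$. By Lemma 2.1(b), it is enough to show that the form vanishes on the hyperplane $I=(K^0\cap\mathfrak m)^E$ of $(K^0)^E$.

The polynomial invariants are
$$S^{E_1}=\mathbf F_2[\xi,\ \eta(\eta+\xi),\ \zeta(\zeta+\xi)],$$
$$S^{E_2}=\mathbf F_2[\xi,\ \eta,\ \zeta(\zeta+\xi)(\zeta+\eta)(\zeta+\xi+\eta)].$$
Indeed, each displayed ring consists of invariants and is integrally closed, and $S$ is free over it of rank $4=|E|$.

Call a polynomial *split* if it is a product of linear forms. All six generators are split. Since $q-1\equiv3\pmod4$, an invariant of degree $q-1$ lies in the ideal of $S^E$ generated by $\xi$ in the first case, and by the three quadratics $\eta(\xi+\eta)$, $\xi(\xi+\eta)$, $\xi\eta$ in the second. Now $\xi$ is the sum of the $E_1$-orbit of $\eta$. The three quadratics are the sums of the $E_2$-orbits of $\zeta(\zeta+\ell)$ for $\ell=\xi,\eta,\xi+\eta$. All these orbits have length two. Hence every invariant of degree $q-1$ is a sum of terms $u+\gamma u$, where $\{u,\gamma u\}$ is an $E$-orbit of split polynomials.

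Let $f\in I$. Then $f\in\mathfrak m^{q-1}$, and we may write $\bar f\in S^{q-1}$ in this way. Replacing each linear factor by its Euler class lifts split polynomials equivariantly, say $u\mapsto\hat u$. So $t=\sum(\hat u+\gamma\hat u)$ lies in $I$, and
$$f-t\in K^0\cap\mathfrak m^q\subseteq\mathfrak m^{2(q-1)}.$$
Moreover $t$ is orthogonal to every $E$-invariant $g$, because $\langle\gamma\hat u,g\rangle=\langle\hat u,g\rangle$. Given $f'\in I$, choose $t'$ in the same way. Then
$$\langle f,f'\rangle=\langle f-t,\,f'-t'\rangle=0,$$
since $\mathfrak m^{4(q-1)}=0$. ∎

*Proof of 1.1 for $d=3$, $n\ge2$.* If $3\mid n$, apply Corollary 3.2(b). Otherwise $\chi_0(s)=1$, so $K^0$ is not a permutation module by Proposition 5.1. ∎

## 6. When $V$ has order at least sixteen

**Proposition 6.1.** *If $p=2$, $n\ge2$ and $d\ge4$, then $K$ is not a permutation module for $U(V)$.*

*Proof.* For $i=2,3,4$, let $\sigma_i$ add $\xi=\alpha_1$ to $\alpha_i$ and fix the other basis vectors. These maps generate an elementary abelian group $H$ of order eight, which fixes $x=e(\xi)$.

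Given $1\ne\sigma\in H$, choose $\beta$ with $\sigma\beta=\beta+\xi$, and put $w=e(\beta)$. The element $t=(1+\sigma)w=x+(xw)^{q/2}$ is fixed by $\sigma$, so
$$(1+\sigma)(tw)=t^2=x^2.$$
If $H$ permuted a basis of $K$, Lemma 2.1(a) would give $x^2\in N_HK$. But each $1+\sigma_i$ commutes with multiplication by $x$ and maps $K$ into $xK$. Hence
$$N_HK=(1+\sigma_2)(1+\sigma_3)(1+\sigma_4)K\subseteq x^3K,$$
and $x^2\notin x^3K$ because $q\ge4$. ∎

This completes the proof of Theorem 1.1.

## 7. Permutation modules for $p$-groups

Now let $p$ be arbitrary. The role of $x^2$ is taken by $x^p$. The next proof adapts Euler's classical trace identity.

**Lemma 7.1.** *Let $C=\langle\sigma\rangle\le GL(V)$ have order $p$. Suppose that $\sigma\xi=\xi$ and that $\sigma\beta=\beta+\xi$ for some $\beta\in V^*$. Then $x^p\in N_CK$.*

*Proof.* Put $w=e(\beta)$. By (2.1), for $a\in\mathbf F_p$ we have $\sigma^aw=w+xu_a$ with $u_a\equiv a\pmod{\mathfrak m}$. The differences $u_a-u_b$, for $a\neq b$, are units. Apply Lagrange interpolation to $(w+xT)^{p-1}$ at the points $T=u_a$ and compare leading coefficients:
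$$x^{p-1}=\sum_a w_a,\qquad w_a=\frac{(\sigma^aw)^{p-1}}{\prod_{b\ne a}(u_a-u_b)}.$$
Since $x(u_a-u_b)=\sigma^aw-\sigma^bw$, we have $\sigma(u_a-u_b)\equiv u_{a+1}-u_{b+1}$ modulo the annihilator of $x$. Therefore $\sigma(xw_a)=xw_{a+1}$, and $x^p=N_C(xw_0)$. ∎

*Proof of 1.4.* Let $H$ have order $p^2$. After conjugation it lies in the group (5.1), now taken over $\mathbf F_p$, and it contains the centre of that group. So $H$ consists of the elements
$$(a,b,c)=(sa_0,sb_0,t),\qquad s,t\in\mathbf F_p,$$
for some $(a_0,b_0)\ne(0,0)$. Suppose that $H$ permutes a basis $X$ of $K$. Since $p<q-1$, we have $K^p\subseteq\mathfrak m^p$. Projecting to $K^p$ and taking the leading form gives an equivariant map $K\to S^p$ that sends $x^p$ to $\xi^p$.

Suppose first that $a_0\ne0$. Lemma 7.1 applies to every element of order $p$ in $H$: take $\beta=\eta/(sa_0)$ if $s\neq0$, and $\beta=\zeta/t$ otherwise. So $x^p\in N_HK$ by Lemma 2.1(a). Hence, for some $f\in S^p$,
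$$\xi^p=\sum_{s,t}f(\xi,\ \eta+sa_0\xi,\ \zeta+sb_0\eta+t\xi).$$
The sum $\sum_{s,t}s^it^j$ vanishes unless $i,j\ge p-1$, whereas here $i+j\le p<2(p-1)$. So the right side is zero, a contradiction.

Now suppose that $a_0=0$. Lemma 7.1 still applies to $\zeta\mapsto\zeta+\xi$. By Lemma 2.1(a), $x^p$ is then a combination of sums over nontrivial $H$-orbits in $X$. Each such orbit sum has the form
$$(1+h+\dots+h^{p-1})f=(h-1)^{p-1}f,$$
where $f$ is fixed by a subgroup $C$ of order $p$ and $h\in H\setminus C$. Therefore $\xi^p$ is a sum of such terms with $f\in(S^p)^C$.

The group $C$ is generated by $\zeta\mapsto\zeta+\ell$ for some nonzero $\ell\in\langle\xi,\eta\rangle$, so $S^C=\mathbf F_p[\xi,\eta,\zeta^p-\ell^{p-1}\zeta]$. The last generator is additive in $\zeta$. Thus $h-1$ maps $(S^p)^C$ into $\mathbf F_p[\xi,\eta]$, and $(h-1)^2$ kills $(S^p)^C$. As $p-1\ge2$, we again get $\xi^p=0$, a contradiction. ∎

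A transitive permutation module for a $p$-group has a one-dimensional fixed space, so it is indecomposable. By Krull–Schmidt, direct summands of permutation modules for $p$-groups are permutation modules. To construct permutation bases we use the test behind the algorithm of [8, §7].

**Lemma 7.2.** *Let $M$ be a module for a $p$-group $H$, and let $f_i\in M$ be fixed by $H_i\le H$. If the elements $\sum_{h\in H/H_i}hf_i$ are linearly independent, then the map $\bigoplus_i\mathbf F_p[H/H_i]\to M$ given by $hH_i\mapsto hf_i$ is injective.*

*Proof.* The map is injective on fixed vectors, and a nonzero kernel would contain a nonzero fixed vector. ∎

**Proposition 7.3.** *If $p=2$, $d=3$ and $n\geq2$, then $K$ is a permutation module for $U(V)$.*

*Proof.* Put $R=\mathbf F_2[x]/(x^q)$ and $A=R[y]/(y^q)$, so that $K=A\otimes_RA$. Take $U=U(V)$ to be generated by $\sigma:\eta\mapsto\eta+\xi$, by $\tau:\zeta\mapsto\zeta+\xi$, and by the interchange $\pi$ of $\eta$ and $\zeta$. Then $\sigma$ and $\tau$ act on the two tensor factors, and $\pi$ exchanges them.

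Set $\varepsilon=1+x^{q/2-1}y^{q/2}+x^{q-2}y$ and $\nu=y\cdot\sigma y$. By (2.2), $\sigma$ adds $x^{q-1}$ to each of the last two terms of $\varepsilon$. Thus
$$\sigma\varepsilon=\varepsilon,\qquad\sigma\nu=\nu,\qquad\sigma y=y+x\varepsilon+x^{q-1}y.$$
Let $J=\{0,\dots,q/2-1\}$. Reduction modulo $x$ shows that the elements $\varepsilon\nu^j$ and $y\nu^j$, for $j\in J$, form an $R$-basis of $A$. With $L=R\varepsilon\oplus Ry$, we obtain
$$K\cong(L\otimes_RL)\otimes\mathbf F_2[J\times J],$$
where $\sigma$ and $\tau$ fix $J\times J$ and $\pi$ exchanges its coordinates. So it suffices to treat $L\otimes_RL$.

This module has dimension $4q$, and has the $R$-basis $b_0=\varepsilon\otimes\varepsilon$, $b_1=y\otimes\varepsilon$, $b_2=\varepsilon\otimes y$, $b_3=y\otimes y$. The formula for $\sigma y$ gives the following.

| Element | Fixed by | Index | Sum over cosets |
|---|---|---|---|
| $b_0$ | $U$ | 1 | $b_0$ |
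| $x^{q-1}b_3$ | $U$ | 1 | $x^{q-1}b_3$ |
| $b_1+b_2+x^{q-2}b_3$ | $\langle\pi,\sigma\tau\rangle$ | 2 | $xb_0+x^{q-1}(b_1+b_2)$ |
| $b_1$ | $\langle\tau\rangle$ | 4 | $x^{q-1}(b_1+b_2)$ |
| $x^ib_3$, $0\le i\le q-3$ | $\langle\pi\rangle$ | 4 | $x^{i+2}b_0$ |

The entries of the last column are independent, and the indices add up to $4q$. Lemma 7.2 finishes the proof. ∎

## 8. When $V$ has order $p^2$, and final remarks

The first two steps below reprove, for $d=2$, Kriz's theorem on cyclic subgroups [4]. As in his work, we use a lift of $K$ to characteristic zero.

*Proof of 1.2(b).* Let $G=SL(V)$, and let $C$ be generated by $\sigma:\eta\mapsto\eta+\xi$. Its normalizer $B$ in $G$ is generated by $C$ and the maps $t_a:\xi\mapsto a\xi,\ \eta\mapsto a^{-1}\eta$. Put $r=q/p$, $R=\mathbf F_p[x]/(x^q)$ and $\nu=\prod_{a\in\mathbf F_p}\sigma^ay$. Below, $0\le j<r$, and $m$ runs over the integers prime to $p$ with $0<m<q$. Since $\nu\equiv y^p\pmod x$, the $\nu^j$ and the $y^m$ together form an $R$-basis of $K$.

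*Invariants.* The $qr+q-r$ elements
$$x^i\nu^j\quad(0\le i<q),\qquad x^{q-1}y^m \tag{8.1}$$
are independent and $C$-invariant. Write $\sigma y=y+xu$ with $u$ a unit. Then $(\sigma-1)y^m=xD_m$, where $D_m\equiv mu\,y^{m-1}\pmod x$. The $D_m$ are independent modulo $x$, so the image of the $R$-linear map $\sigma-1$ has dimension at least $(q-1)(q-r)$. Hence $\dim K^C\le qr+q-r$, and (8.1) is a basis of $K^C$.

*Norms.* Let $\Lambda=\mathbf Z_p[[x,y]]/([p](x),[p](y))$. By Weierstrass preparation it is $\mathbf Z_p$-free on the monomials with exponents less than $q$, and $\Lambda/p=K$. The action of $C$ lifts by $\sigma y=F(y,x)$, and $\nu$ lifts by the same product formula.

Put $\theta=[p](x)/x$. Since $\theta x=0$ in $\Lambda$, the elements $x^i\nu^j$ and $\theta y^m$ are invariants lifting (8.1). They form a basis of $\Lambda^C$, because $\Lambda^C/p$ embeds in $K^C$. Expand $N_Cy^m$ in this basis and set $x=0$. Then $N_Cy^m$, $\nu^j$ and $\theta$ become $py^m$, $y^{pj}$ and $p$. Comparing coefficients and reducing modulo $p$ gives
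$$N_Cy^m\equiv x^{q-1}y^m\quad\text{in $K$, modulo the span of the }x^i\nu^j.$$
By Lemma 7.1, the $x^i\nu^j$ with $i\ge p$ are also norms.

Let $Z$ be the span of the $x^i\nu^j$ with $i<p$, which has dimension $q$. We have found $(q-r)+(q-p)r=(q^2-q)/p$ norms that are independent modulo $Z$. By Lemma 7.2 and a dimension count, $K$ is the direct sum of $Z$ and a free $C$-module.

*Comparison.* We have $t_a(x^i\nu^j)=a^{i-j}x^i\nu^j$, so $Z$ is a $B$-submodule. The quotient $K/Z$ is free over $C$, hence projective over $B$. So $K|_B$ is the sum of $Z$ and a projective module.

Let $Y=\operatorname{Hom}(V,\mathbf F_p^n)=(V^*)^n$. Then $\mathbf F_p[Y]|_B$ is the sum of $\mathbf F_p[Y^C]$ and a projective module, and $Y^C=(\mathbf F_p\xi)^n$. Since $p\equiv r\equiv1\pmod{p-1}$, the Brauer character of $Z$ at $t_a$ is $q$ for $a=1$ and $1$ otherwise. The same holds for $\mathbf F_p[Y^C]$. As $B/C$ has order prime to $p$, these two $B$-modules are isomorphic.

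Next, $\mathbf F_p[G/B]$ is the sum of the trivial module and the projective Steinberg module. So restricting a $G$-module to $B$ and inducing back only adds a projective summand. It follows that
$$K\oplus P\cong\mathbf F_p[Y]\oplus Q$$
for some projective $G$-modules $P$ and $Q$. By Lemma 3.1 with $\tau=1$, the modules $K$ and $\mathbf F_p[Y]$ have the same Brauer character. Hence so do $P$ and $Q$. Projective modules are determined by their Brauer characters, so $P\cong Q$, and Krull–Schmidt gives $K\cong\mathbf F_p[Y]$. ∎

*Proof of 1.3.* The case $d=1$ is trivial. The other positive cases follow from Theorem 1.2 and Proposition 7.3. In these cases each $K^k$ is a summand of a permutation module for a $p$-group, which gives the graded statement.

For $p=2$, the negative cases are Proposition 6.1. For odd $p$, $n\ge2$ and $d\ge3$, let $GL_3(\mathbf F_p)$ act on the first three coordinates. The subalgebra generated by $x,y,z$ is a direct summand of $K$, with complement the ideal $(x_4,\dots,x_d)$. By Theorem 1.4 it is not a permutation module for a subgroup of order $p^2$, so neither is $K$. ∎

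All four theorems of [8] have now been recovered. We have not rederived the degree-by-degree multiplicities tabulated there, which the proofs above do not need.

## References

[1] M. Broué. On Scott modules and $p$-permutation modules: an approach through the Brauer morphism. *Proc. Amer. Math. Soc.* **93** (1985), 401–408.

[2] M. Brunetti. On the canonical $GL_2(\mathbf F_2)$-module structure of $K(n)^*(B\mathbf Z/2\times B\mathbf Z/2)$. In *Algebraic Topology: New Trends in Localization and Periodicity*, Progr. Math. **136** (Birkhäuser, 1996).

[3] C. W. Curtis and I. Reiner. *Methods of Representation Theory I* (Wiley, 1981).

[4] I. Kriz. Morava K-theory of classifying spaces: some calculations. *Topology* **36** (1997), 1247–1273.

[5] I. Kriz and K. P. Lee. Odd-degree elements in the Morava $K(n)$ cohomology of finite groups. *Topology Appl.* **103** (2000), 229–241.

[6] N. J. Kuhn. The Morava K-theories of some classifying spaces. *Trans. Amer. Math. Soc.* **304** (1987), 193–205.

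[7] N. J. Kuhn. The mod $p$ K-theory of classifying spaces of finite groups. *J. Pure Appl. Algebra* **44** (1987), 269–271.

[8] I. J. Leary and B. Schuster. On the $GL(V)$-module structure of $K(n)^*(BV)$. *Math. Proc. Cambridge Philos. Soc.* **122** (1997), 73–89; arXiv:0711.5016.

[9] D. C. Ravenel. *Complex Cobordism and Stable Homotopy Groups of Spheres* (Academic Press, 1986).

[10] D. C. Ravenel and W. S. Wilson. The Morava K-theories of Eilenberg–Mac Lane spaces and the Conner–Floyd conjecture. *Amer. J. Math.* **102** (1980), 691–748.

[11] B. Schuster. *Morava K-theory of Classifying Spaces*. Habilitationsschrift (2006).
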